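# A short proof of Gohm's observability theorem for repeated interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a repeated quantum interaction with vacuum vectors, Gohm proved that uniform observability, ergodicity of the transition operator and unitarity of the wave operator $W$ are equivalent. These conditions make the transfer function inner, and the converse holds under dimension assumptions. We derive the whole theorem from one identity, $W=(1\otimes W)T_n$. It says that running the interaction forever is the same as running it $n$ times and then forever. The proof uses only elementary Hilbert space theory. It also strengthens the converse: the transfer operator need only be injective. The outgoing Cuntz scattering system, on which the original development rests, is not needed and follows in a few lines.

## 1. The theorem

### The model

Let $\mathcal H,\mathcal K,\mathcal P$ be complex Hilbert spaces with unit *vacuum vectors* $\omega,\kappa,\Omega$. Let
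$$U:\mathcal H\otimes\mathcal K\to\mathcal H\otimes\mathcal P$$
be a unitary with $U(\omega\otimes\kappa)=\omega\otimes\Omega$. Any of the three spaces may be infinite-dimensional.

Let $\mathcal K_\infty$ and $\mathcal P_\infty$ be the infinite tensor powers along $\kappa$ and $\Omega$. Put
$$\mathcal L=\mathcal H\otimes\mathcal K_\infty,\qquad \mathcal L_n=\mathcal H\otimes\mathcal K^{\otimes n}.$$
Appending vacuum vectors gives increasing chains with dense unions,
$$\mathcal H=\mathcal L_0\subset\mathcal L_1\subset\dots\subset\mathcal L,\qquad \mathbb C\Omega=\mathcal P^{\otimes0}\subset\mathcal P\subset\mathcal P^{\otimes2}\subset\dots\subset\mathcal P_\infty .$$
We write $\mathcal H^\circ,\mathcal L^\circ,\mathcal P_\infty^\circ$ for the orthogonal complements of the vacuum in $\mathcal H,\mathcal L,\mathcal P_\infty$.

Let $U_\ell$ act as $U$ on $\mathcal H$ and the $\ell$-th copy of $\mathcal K$. Apply $U_n\cdots U_1$, move the $n$ resulting copies of $\mathcal P$ to the left of $\mathcal H$ in their original order, and renumber the unused copies of $\mathcal K$. This defines unitaries
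$$T_n:\mathcal L\to\mathcal P^{\otimes n}\otimes\mathcal L,\qquad T_0=1,\quad T:=T_1 .$$
Directly from the definition,
$$T_{n+k}=(1\otimes T_k)T_n,\qquad T_n\mathcal L_{n+k}=\mathcal P^{\otimes n}\otimes\mathcal L_k,\qquad T\omega=\Omega\otimes\omega. \tag{1}$$

With $\omega^*=\langle\omega,\cdot\rangle$, the *wave operator* is the strong limit
$$W=\lim_{n\to\infty}W_n,\qquad W_n=(1\otimes\omega^*)T_n:\mathcal L\to\mathcal P^{\otimes n}\subset\mathcal P_\infty .$$
Its existence is proved in Lemma 2.

### The linear system

The input and output spaces are $\mathcal U=\mathcal L_1\ominus\mathcal H$ and $\mathcal Y=\mathcal P\ominus\mathbb C\Omega$. Fix an orthonormal basis $(\epsilon_j)$ of $\mathcal P$, and let $\Pi_{\mathcal Y}$ be the projection of $\mathcal P_\infty$ onto $\mathcal Y$. Define operators $A_j,B_j$ with values in $\mathcal H$, and $C,D$ with values in $\mathcal Y$, by
$$T(\xi+u)=\sum_j\epsilon_j\otimes(A_j\xi+B_ju),\qquad \Pi_{\mathcal Y}W_1(\xi+u)=C\xi+Du \tag{2}$$
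for $\xi\in\mathcal H$ and $u\in\mathcal U$.

Let $F$ be the set of finite words in the indices $j$. For $\alpha=\alpha_n\cdots\alpha_1$ put
$$A_\alpha=A_{\alpha_n}\cdots A_{\alpha_1},\qquad e_\alpha=\epsilon_{\alpha_1}\otimes\dots\otimes\epsilon_{\alpha_n}.$$
Empty products are $1$, and $e_{\alpha\beta}=e_\beta\otimes e_\alpha$. The theorem concerns three further operators.

- The *observability operator* is $\mathcal O\xi=(CA_\alpha\xi)_{\alpha\in F}$, for $\xi\in\mathcal H^\circ$.
- The *transfer function* $\Theta$ has coefficients $\Theta_\emptyset=D$ and $\Theta_{\beta j}=CA_\beta B_j$. Its multi-analytic operator acts on $f\in\ell^2(F,\mathcal U)$ by
$$(M_\Theta f)(\gamma)=\sum_{\alpha\beta=\gamma}\Theta_\alpha f(\beta).$$
- The *transition operator* is $Z(X)=\sum_jA_j^*XA_j$, for $X\in\mathcal B(\mathcal H)$.

By (1) and (2), $T_n\xi=\sum_{|\alpha|=n}e_\alpha\otimes A_\alpha\xi$ for $\xi\in\mathcal H$. Therefore
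$$\langle\xi,Z^n(X)\xi\rangle=\langle T_n\xi,(1\otimes X)T_n\xi\rangle . \tag{3}$$

These are the objects of [1], where $W_n$, $W$ and $\mathcal O$ are written $Q_nU(n)$, $\widehat W$ and $W_0$.

**Theorem 1.** *The operators $\mathcal O$ and $M_\Theta$ are contractions into $\ell^2(F,\mathcal Y)$, and the following are equivalent.*

- **(a)** *The system is uniformly observable, that is, $\mathcal O$ is bounded below.*
- **(b)** *$\mathcal O$ is isometric.*
- **(c)** *$Z$ is ergodic, that is, its fixed point space is $\mathbb C1$.*
- **(d)** *$W$ restricts to a unitary $\mathcal L^\circ\to\mathcal P_\infty^\circ$.*

*They imply:*

- **(e)** *$\Theta$ is inner, that is, $M_\Theta$ is isometric.*

*If $\dim\mathcal H<\infty$ and $\dim\mathcal P\ge2$, then (a)–(e) are equivalent to each other and to:*

- **(f)** *$M_\Theta$ is injective.*

## 2. Previous work and what is new

Apart from (f), Theorem 1 is due to Gohm [1, Theorems 4.2 and 5.2]. Its background is the scattering theory of Kümmerer and Maassen [7] and the ergodicity criterion for asymptotic completeness in [5, 6].

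Gohm first constructs an outgoing Cuntz scattering system in the sense of Ball and Vinnikov [8], and then relates it to $W$ and $\Theta$. For (c) he quotes a theorem on positive maps [5, A.5.2]: $Z$ is ergodic exactly when $Z^n(\omega\omega^*)$ increases to $1$.

The later treatments I know also work through row isometries.

- Dey and Haria [2, Theorem 5.4] extend the result to a model with two unitaries, following the plan of [1].
- Gohm [3] gives a shorter derivation of the transfer function from a pair of wandering subspaces, and refers to [1] for observability.
- Gohm [4] obtains a more general observability criterion in terms of $Z$, within a theory of weak Markov processes, subprocesses and extensions.

The link between (c) and (d) can also be seen through the theorem of Bratteli, Jorgensen, Kishimoto and Werner [9], which identifies the fixed points of such a map $Z$ with the commutant of a Cuntz algebra representation.

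**What is new.** First, every nontrivial implication is reduced to a few lines, with no row isometries, dilation theory or quoted ergodic theorem. The table compares the steps with [1], which proves exactly this statement. The results of [2, 4] are more general, and I do not reprove them.

| Step | In [1] | Here |
|---|---|---|
| Cuntz scattering system | Constructed first, and used to define coordinates | Not needed |
| Intertwining relation | Inner product computation on elementary tensors | Limit of the first identity in (1) |
| (a)⇒(d) | Approximation with a tuned tolerance, then a second limit for product vectors and their sums | One inequality |
| (b)⇔(c) | Rests on the quoted theorem on positive maps | Proved directly |
| Converse for (e) | An auxiliary space of scattering states and three inclusions | $T(\ker W)=\mathcal P\otimes\ker W$ |

Second, the last argument needs only (f). So under the dimension assumptions, an injective $M_\Theta$ is automatically isometric. I have not seen this stated before.

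**What is borrowed.** The construction of $W$ through its adjoint and the idea of propagating a lower bound from $\mathcal H$ to $\mathcal L_n$ come from [1], which also ends with a dimension count. Identity $(\star)$ below is the usual intertwining property of a wave operator, and for $n=1$ it is a basis-free form of [1, Proposition 3.4]. There it serves to identify the transfer function. Here it also proves the equivalences. The coefficient computation in Lemma 3 is close to those in [1, 3]. No cited result is used in any proof below.

## 3. The identity

We identify $\mathcal P^{\otimes n}\otimes\mathcal P_\infty$ with $\mathcal P_\infty$ by concatenation.

**Lemma 2.** *The strong limit $W$ exists and is a coisometry. It satisfies $W^*\zeta=T_n^*(\zeta\otimes\omega)$ for $\zeta\in\mathcal P^{\otimes n}$, and*
$$W=(1\otimes W)\,T_n\qquad(n\ge0). \tag{$\star$}$$

*Proof.* By (1), $T_{n+1}^*(\zeta\otimes\Omega\otimes\omega)=T_n^*(\zeta\otimes\omega)$. So the isometries $\zeta\mapsto T_n^*(\zeta\otimes\omega)$ on the spaces $\mathcal P^{\otimes n}$ extend to one isometry $J:\mathcal P_\infty\to\mathcal L$. If $\Pi_n$ is the projection onto $\mathcal P^{\otimes n}$, then $W_n=\Pi_nJ^*$, which converges strongly to $J^*$.

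Again by (1), $W_{n+k}=(1\otimes W_k)T_n$. Letting $k\to\infty$ gives $(\star)$. ∎

In particular $W^*\Omega=\omega$ and $W\omega=\Omega$. So $W$ is the orthogonal sum of the unitary $\mathbb C\omega\to\mathbb C\Omega$ and a coisometry $\mathcal L^\circ\to\mathcal P_\infty^\circ$.

The next lemma says that $\mathcal O$ and $M_\Theta$ are the restrictions of $W$ to $\mathcal H^\circ$ and $\mathcal L\ominus\mathcal H$, written in coordinates. It recovers [1, Theorems 4.2 and 4.3].

**Lemma 3.** *The formulas*
$$\Phi f=\sum_\alpha T_{|\alpha|}^*\big(e_\alpha\otimes f(\alpha)\big),\qquad \Psi g=\sum_\alpha e_\alpha\otimes g(\alpha)$$
*define unitaries $\Phi:\ell^2(F,\mathcal U)\to\mathcal L\ominus\mathcal H$ and $\Psi:\ell^2(F,\mathcal Y)\to\mathcal P_\infty^\circ$. Moreover,*
$$\mathcal O=\Psi^*W|_{\mathcal H^\circ},\qquad M_\Theta=\Psi^*W\Phi .$$

*Proof.* We have $\mathcal P^{\otimes(n+1)}\ominus\mathcal P^{\otimes n}=\mathcal P^{\otimes n}\otimes\mathcal Y$ and, by (1), $\mathcal L_{n+1}\ominus\mathcal L_n=T_n^*(\mathcal P^{\otimes n}\otimes\mathcal U)$. Summing over $n\ge0$ shows that $\Psi$ and $\Phi$ are unitary.

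For $x\in\mathcal L^\circ$ write $T_nx=\sum_{|\alpha|=n}e_\alpha\otimes x_\alpha$. By $(\star)$, $Wx=\sum_{|\alpha|=n}e_\alpha\otimes Wx_\alpha$. Since $W_1=\Pi_1W$, it follows that
$$(\Psi^*Wx)(\alpha)=\Pi_{\mathcal Y}Wx_\alpha=\Pi_{\mathcal Y}W_1x_\alpha .$$
Now apply (2). For $x=\xi\in\mathcal H^\circ$ we have $x_\alpha=A_\alpha\xi$, so this coefficient is $CA_\alpha\xi$. For $x=u\in\mathcal U$ we have $x_\emptyset=u$ and $x_{\beta j}=A_\beta B_ju$, so it is $\Theta_\alpha u$. Using $(\star)$ once more,
$$WT_{|\beta|}^*(e_\beta\otimes u)=e_\beta\otimes Wu=\sum_\alpha e_{\alpha\beta}\otimes\Theta_\alpha u .$$
Thus $\Psi^*W\Phi f=M_\Theta f$ whenever $f$ is supported on one word. Each coordinate of either side is linear and continuous in $f$, so equality holds for all $f$. ∎

## 4. Proof of Theorem 1

By Lemma 3, $\mathcal O$ and $M_\Theta$ are contractions. Since $W$ splits off a unitary on the vacuum, the conditions other than (c) read as follows:

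- (a) $W$ is bounded below on $\mathcal H$;
- (b) $W$ is isometric on $\mathcal H$;
- (d) $W$ is unitary, or equivalently, as $W$ is a coisometry, $\ker W=0$;
- (e) $W$ is isometric on $\mathcal L\ominus\mathcal H$;
- (f) $W$ is injective on $\mathcal L\ominus\mathcal H$.

So (d)⇒(b)⇒(a) and (d)⇒(e)⇒(f) are immediate. Four implications remain.

**(a)⇒(d).** If $W$ is bounded below by $c>0$ on $\mathcal H$, then so is $1\otimes W$ on $\mathcal P^{\otimes n}\otimes\mathcal H=T_n\mathcal L_n$. By $(\star)$,
$$\|Wx\|=\|(1\otimes W)T_nx\|\ge c\|x\|\qquad(x\in\mathcal L_n).$$
The union of the $\mathcal L_n$ is dense, so this holds on all of $\mathcal L$, and $\ker W=0$.

**(c)⇒(b).** Let $G=(W|_{\mathcal H})^*(W|_{\mathcal H})\in\mathcal B(\mathcal H)$. By $(\star)$ and (3),
$$\langle\xi,G\xi\rangle=\|(1\otimes W)T\xi\|^2=\langle T\xi,(1\otimes G)T\xi\rangle=\langle\xi,Z(G)\xi\rangle\qquad(\xi\in\mathcal H).$$
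So $G$ is fixed by $Z$ and is therefore a scalar. That scalar is $\|W\omega\|^2=1$.

**(b)⇒(c).** Let $\xi\in\mathcal H$. The vector $W_n\xi\otimes\omega$ is the orthogonal projection of $T_n\xi$ onto $\mathcal P^{\otimes n}\otimes\omega$. Hence (b) gives
$$\|T_n\xi-W_n\xi\otimes\omega\|^2=\|\xi\|^2-\|W_n\xi\|^2\longrightarrow0 .$$
If $Z(X)=X$, then by (3)
$$\langle\xi,X\xi\rangle=\langle T_n\xi,(1\otimes X)T_n\xi\rangle\longrightarrow\|\xi\|^2\langle\omega,X\omega\rangle .$$
Thus $X=\langle\omega,X\omega\rangle1$.

**(f)⇒(d), when $\dim\mathcal H<\infty$ and $\dim\mathcal P\ge2$.** Let $\mathcal N=\ker W$. By (f), the projection onto $\mathcal H$ is injective on $\mathcal N$, so $\dim\mathcal N<\infty$. By $(\star)$,
$$T\mathcal N=\ker(1\otimes W)=\mathcal P\otimes\mathcal N .$$
Hence $\dim\mathcal N\ge2\dim\mathcal N$, and $\mathcal N=0$. ∎

**Remark.** Neither dimension assumption can be dropped, even for (e)⇒(d). Take $\mathcal K=\mathbb C$ and $\mathcal H=\mathbb C^2\otimes\mathcal P_\infty$, with $\omega=v_0\otimes\Omega$ for a unit vector $v_0$. Put
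$$U(v\otimes p\otimes\zeta)=(v\otimes\zeta)\otimes p\qquad(v\in\mathbb C^2,\ p\in\mathcal P,\ \zeta\in\mathcal P_\infty).$$
Then $\mathcal U=0$, so (e) holds. But $Z$ fixes $\mathcal B(\mathbb C^2)\otimes1$, so (c) fails. If $\dim\mathcal P=1$, then $\dim\mathcal H=2$ and only the second assumption fails. If $\dim\mathcal P\ge2$, only the first fails.

## 5. The Cuntz scattering system

The remaining theorem of [1], Theorem 3.3 there, follows from the same formulas.

A *row isometry* is a family $(V_j)$ of isometries with orthogonal ranges. An *outgoing Cuntz scattering system* [8] consists of a row isometry and two subspaces that are orthogonal sums
$$\mathcal G_*^+=\bigoplus_{\alpha\in F}V_\alpha\mathcal E_*,\qquad \mathcal G=\bigoplus_{\alpha\in F}V_\alpha\mathcal E .$$
Here $\mathcal E$ is a closed subspace, $\mathcal E_*$ is the orthogonal complement of the ranges of the $V_j$, and $V_\alpha$ is defined like $A_\alpha$.

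Gohm's operators are $V_j(\xi\otimes\eta)=U^*(\xi\otimes\epsilon_j)\otimes\eta$, for $\xi\in\mathcal H$ and $\eta\in\mathcal K_\infty$. In our notation, $V_jx=T^*(\epsilon_j\otimes x)$.

**Theorem 4 (Gohm).** *The $V_j$ restrict to a row isometry on $\mathcal L^\circ$. It forms an outgoing Cuntz scattering system with*
$$\mathcal E=\mathcal U,\qquad \mathcal L^\circ=\mathcal H^\circ\oplus\mathcal G,\qquad \mathcal E_*=W^*\mathcal Y\subset\mathcal L_1,\qquad \mathcal G_*^+=W^*\mathcal P_\infty^\circ .$$

*Proof.* Since $T$ is unitary and $T\omega=\Omega\otimes\omega$,
$$T\mathcal L^\circ=(\mathcal P\otimes\mathcal L^\circ)\oplus(\mathcal Y\otimes\omega).$$
Applying $T^*$ and Lemma 2 gives $\mathcal L^\circ=\big(\bigoplus_jV_j\mathcal L^\circ\big)\oplus W^*\mathcal Y$. So the $V_j$ form a row isometry on $\mathcal L^\circ$ with $\mathcal E_*=W^*\mathcal Y$. This space lies in $T^*(\mathcal P\otimes\mathcal H)=\mathcal L_1$.

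By (1), $V_{\alpha_1}\cdots V_{\alpha_n}x=T_n^*(e_\alpha\otimes x)$. The unitarity of $\Phi$ therefore says that $\mathcal L\ominus\mathcal H=\bigoplus_\alpha V_\alpha\mathcal U$.

Finally, the adjoint of $(\star)$ gives $W^*(e_\alpha\otimes y)=V_{\alpha_1}\cdots V_{\alpha_n}W^*y$ for $y\in\mathcal Y$. So the isometry $W^*$ carries $\mathcal P_\infty^\circ=\bigoplus_\alpha e_\alpha\otimes\mathcal Y$ onto the orthogonal sum $\bigoplus_\alpha V_\alpha\mathcal E_*$. ∎

## References

1. R. Gohm, *Non-commutative Markov chains and multi-analytic operators*, J. Math. Anal. Appl. 364 (2010), 275–288. Numbering follows arXiv:0902.3445.
2. S. Dey and K. J. Haria, *Generalized repeated interaction model and transfer functions*, arXiv:1112.4590.
3. R. Gohm, *Transfer functions for pairs of wandering subspaces*, arXiv:1102.5519.
4. R. Gohm, *Weak Markov processes as linear systems*, arXiv:1206.0378.
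5. R. Gohm, *Noncommutative Stationary Processes*, Lecture Notes in Mathematics 1839, Springer, 2004.
6. R. Gohm, B. Kümmerer and T. Lang, *Non-commutative symbolic coding*, Ergodic Theory Dynam. Systems 26 (2006), 1521–1548.
7. B. Kümmerer and H. Maassen, *A scattering theory for Markov chains*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 3 (2000), 161–176.
8. J. A. Ball and V. Vinnikov, *Lax–Phillips scattering and conservative linear systems: a Cuntz-algebra multidimensional setting*, Mem. Amer. Math. Soc. 178 (2005), no. 837.
9. O. Bratteli, P. E. T. Jorgensen, A. Kishimoto and R. F. Werner, *Pure states on $\mathcal O_d$*, J. Operator Theory 43 (2000), 97–143; arXiv:funct-an/9711004.
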